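\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\UH}{\mathrm{UH}}
\newcommand{\ext}{\mathrm{ext}}

\title{A Simpler and Faster Algorithm for Planar Convex Hulls with a Promise}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{Convex hull, Pareto front, promise problem, monotone matrix}

\begin{document}
\nolinenumbers
\maketitle

\begin{abstract}
Finding the convex hull of $n$ points in the plane takes $\Theta(n\log n)$ time in general, and linear time if the points arrive sorted. Aghamolaei, Buchin, Chan, Conradi, van der Hoog, Keikha, Phillips, and Raichel recently showed that the $n\log n$ barrier can already be broken under the promise that the hull vertices arrive in sorted order, with all other points interspersed arbitrarily. They gave a deterministic $O(n\sqrt{\log n})$-time algorithm and a doubly recursive randomised algorithm with expected running time $n\cdot2^{O(\sqrt{\log\log n})}$.

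We give a short proof of a stronger statement: under the same promise, the hull can be computed deterministically in $O(n\log\log n)$ time. The algorithm cuts the input into blocks of about $\log^2 n$ consecutive points and computes the hull of each block. The remaining work takes linear time and needs only sorting, binary search, and Graham's scan. This implies both earlier bounds, and shows that the faster one does not require randomisation.
\end{abstract}

\section{Introduction}

Let $P$ be a sequence of $n$ points in the plane. We wish to list the vertices of its convex hull in the order in which they occur along the boundary. This can be done in $O(n\log n)$ time~\cite{Andrew79,Graham72}, which is optimal for algebraic computation trees~\cite{BenOr83}. Faster algorithms must therefore exploit some property of the input.

\subparagraph{Sorted inputs and small outputs.}
Graham~\cite{Graham72} and Andrew~\cite{Andrew79} need only linear time once $P$ is sorted by angle or by $x$-coordinate, respectively. Melkman~\cite{Melkman87} needs only linear time if $P$ traces a simple polygonal chain. For hulls with $h$ vertices, Kirkpatrick and Seidel~\cite{KS86} and Chan~\cite{Chan96} achieve $O(n\log h)$ time in any input order.

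\subparagraph{Convex hulls with a promise.}
In their work on imprecise points, L\"offler and Raichel~\cite{LR25} asked whether $o(n\log n)$ time is possible when $P$ contains its own hull as an ordered subsequence. Aghamolaei et al.~\cite{Promise26} showed that it is, provided that no point is repeated. Their main result is a deterministic $O(n\sqrt{\log n})$ bound together with a randomised $n\cdot2^{O(\sqrt{\log\log n})}$ bound, and they leave the derandomisation of the latter open. To our knowledge, theirs are the only previous proofs of an $o(n\log n)$ bound. They also give $\Omega(n\log n)$ comparison lower bounds for inputs with repetitions or with one misplaced hull vertex. These are separate results, which we do not revisit.

Both algorithms in~\cite{Promise26} cut the plane into vertical slabs and find the hull edges that cross the slab boundaries. The difficulty is to distribute the points over the slabs. They do so with a stack procedure that sets aside pairs of points in the wrong order, and they charge the cost of these pairs to points that are pruned later. The faster algorithm adds a random sample of lines, linear programming over convex polygons, and a second recursion nested in the first.

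\subparagraph{Contribution.}
We present one deterministic algorithm that runs in $O(n\log\log n)$ time under the same promise (\Cref{thm:main}). As $\log\log n$ is in both $O(\sqrt{\log n})$ and $2^{O(\sqrt{\log\log n})}$, this proves both bounds of~\cite{Promise26}.

The simplification comes from partitioning the \emph{sequence} instead of the plane, which costs nothing. We cut $P$ into short blocks of consecutive points and compute the hull of each block from scratch. By the promise, a tangent line that rolls over the hull of $P$ visits the blocks in order. Hence a plain divide-and-conquer finds the points of tangency for $O(n/\log n)$ sampled slopes. Between two consecutive sampled slopes, the hull of $P$ either follows the hull of one block, which is already sorted, or changes blocks. Changes are so rare that we can afford to sort all points involved in them.

The individual tools are known. Precomputing small hulls and querying them by binary search is Chan's grouping technique~\cite{Chan96}; it is also used in~\cite{Promise26}, for groups that lie within a slab. From~\cite{Promise26} we take the idea that two known hull vertices confine the indices of all hull vertices between them. Our divide-and-conquer is the classical search for the row maxima of a monotone matrix (see Aggarwal et al.~\cite{AKMSW87}). Taking every $k$th element of several sorted lists is familiar from, for example, fractional cascading~\cite{CG86}.

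\section{Preliminaries}

The input is a sequence $P=(p_1,\ldots,p_n)$ of $n\ge4$ points in $\R^2$. As in~\cite{Promise26}, the $x$-coordinates $x(p)$ are distinct, and so are the $y$-coordinates $y(p)$. Collinear points are allowed. Logarithms are to base $2$. We access the points only by comparing coordinates and by comparing the slopes of two segments spanned by input points.

\subparagraph{Defining the promise.}
For a non-empty set $S\subseteq P$, let $\UH(S)$ be the sequence of vertices of its upper hull from left to right. The slopes of its edges are strictly decreasing. If $S$ is sorted by $x$-coordinate, Graham's scan computes $\UH(S)$ in $O(|S|)$ time~\cite{Andrew79,Graham72}.

We say that $P$ \emph{fulfils the promise} if the vertices of $\UH(P)$ occur in $P$ in order of increasing $x$-coordinate. We only describe how to compute $\UH(P)$. Under the corresponding promise for the lower hull, the same algorithm applies after reflecting $P$ in the $x$-axis, and the two chains together form the convex hull.

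\subparagraph{Defining extreme points.}
For a slope $s\in\R$, we rank the points of $P$ by the value $y(p)-s\,x(p)$. A larger value is better, and ties go to the point further left. For $s=\infty$ we prefer points further left, and for $s=-\infty$ points further right. The \emph{extreme point} $\ext(S,s)$ is the best point of $S$ for slope~$s$.

\begin{lemma}\label{lem:extreme}
Let $S\subseteq P$ and $\UH(S)=(u_0,\ldots,u_m)$.
\begin{enumerate}
\item[(a)] We have $\ext(S,s)=u_t$, where $t$ is the number of edges of $\UH(S)$ with slope greater than~$s$. In particular, $\ext(S,s)$ can be found by binary search on $\UH(S)$, and it visits all of $u_0,\ldots,u_m$ in this order as $s$ decreases from $\infty$ to $-\infty$.
\item[(b)] If $\ext(P,s)\in S$, then $\ext(S,s)=\ext(P,s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is clear for $s=\pm\infty$. For finite $s$, the leftmost maximiser of $y-sx$ is a vertex of $\UH(S)$, and $y-sx$ strictly increases along an edge exactly when the slope of that edge exceeds $s$. Part (b) holds because the ranking does not depend on $S$.
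\end{proof}

\section{A deterministic $O(n\log\log n)$ algorithm}\label{sec:algorithm}

Throughout this section, $P$ fulfils the promise and $k=\lceil\log n\rceil$. We cut $P$ into \emph{blocks} $B_1,\ldots,B_N$ of $k^2$ consecutive points each, where the last block may be shorter. Thus $N=\lceil n/k^2\rceil=O(n/k^2)$. We compute every $\UH(B_i)$ by sorting and scanning, and store it in an array. The blocks themselves need not fulfil the promise.

Let $\beta(s)$ be the number of the block that contains $\ext(P,s)$. As $s$ decreases, $\ext(P,s)$ moves to the right along $\UH(P)$, so by the promise it moves forward in the sequence. Hence
\begin{equation}\label{eq:monotone}
s\ge s'\quad\Longrightarrow\quad\beta(s)\le\beta(s').
\end{equation}
This is our only use of the promise.

\subparagraph{Sampling slopes.}
On every block hull we \emph{mark} the $k$th edge, the $2k$th edge, and so on. This marks at most $n/k$ edges in total. Let $s_1>\dots>s_{r-1}$ be the distinct slopes of the marked edges, and put $s_0=\infty$ and $s_r=-\infty$. Then $r=O(n/k)$. For $1\le j\le r$, the \emph{arc} $A_{ij}$ is the part of $\UH(B_i)$ from $\ext(B_i,s_{j-1})$ to $\ext(B_i,s_j)$, including both ends.

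\begin{lemma}\label{lem:arcs}
Every arc has at most $k+1$ vertices.
\end{lemma}
\begin{proof}
By \Cref{lem:extreme}(a), the edges of $A_{ij}$ have slopes in $(s_j,s_{j-1}]$. All edges after the first thus have slopes strictly between $s_j$ and $s_{j-1}$, and so they are unmarked. Among any $k$ consecutive edges one is marked, so at most $k-1$ edges follow the first.
\end{proof}

We write $v_j=\ext(P,s_j)$ and $\beta_j=\beta(s_j)$. The points $v_0$ and $v_r$ are the leftmost and rightmost points of $P$. Our first task is to find the others.

\begin{lemma}\label{lem:search}
Given $v_0$, $v_r$, the block hulls, and the sorted slopes, we can compute all $v_j$ and $\beta_j$ in $O((r+N\log r)\log k)$ time.
\end{lemma}
\begin{proof}
We recurse on intervals $[a,c]$ for which $v_a$ and $v_c$ are known, starting from $[0,r]$. If $c-a=1$, we stop. Otherwise let $m=\lfloor(a+c)/2\rfloor$. By \eqref{eq:monotone} we have $\beta_a\le\beta_m\le\beta_c$. So by \Cref{lem:extreme}(b), $v_m$ is the best point for slope $s_m$ among
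\[
\ext(B_i,s_m),\qquad\beta_a\le i\le\beta_c .
\]
We find $v_m$ and $\beta_m$ with $1+\beta_c-\beta_a$ binary searches, and recurse on $[a,m]$ and $[m,c]$.

Fewer than $r$ calls perform searches, and they lie on at most $\lceil\log r\rceil$ levels of the recursion. The intervals on one level have disjoint interiors, so their differences $\beta_c-\beta_a$ sum to at most $N$. In total there are at most $r+N\lceil\log r\rceil$ binary searches, each taking $O(\log k)$ time.
\end{proof}

\subparagraph{Filling the gaps.}
It remains to find the hull between $v_{j-1}$ and $v_j$. For $1\le j\le r$, we define the set of \emph{candidates}
\[
C_j=\Bigl\{\,p\in\bigcup_{i=\beta_{j-1}}^{\beta_j}A_{ij}\ \Bigm|\ x(v_{j-1})<x(p)\le x(v_j)\Bigr\}.
\]

\begin{lemma}\label{lem:candidates}
Every vertex $v\ne v_0$ of $\UH(P)$ lies in some $C_j$.
\end{lemma}
\begin{proof}
Choose $j$ with $x(v_{j-1})<x(v)\le x(v_j)$. By \Cref{lem:extreme}(a), $v=\ext(P,s)$ for some $s\in[s_j,s_{j-1}]$. Let $i=\beta(s)$. Then $\beta_{j-1}\le i\le\beta_j$ by \eqref{eq:monotone}. Moreover $v=\ext(B_i,s)$ by \Cref{lem:extreme}(b), and this point lies on $A_{ij}$ by \Cref{lem:extreme}(a).
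\end{proof}

\begin{lemma}\label{lem:sort}
Given the block hulls and all $s_j$, $v_j$, and $\beta_j$, we can compute all sets $C_j$, each sorted by $x$-coordinate, in $O(n)$ total time.
\end{lemma}
\begin{proof}
Let $d_j=\beta_j-\beta_{j-1}\ge0$, so that $\sum_jd_j\le N$. The set $C_j$ is taken from $d_j+1$ arcs, which makes at most $N+r=O(n/k)$ arcs overall. By \Cref{lem:arcs}, we can locate, copy, and filter each arc in $O(k)$ time. This takes $O(n)$ time in total.

If $d_j=0$, then $C_j$ comes from a single arc and is already sorted. If $d_j\ge1$, then $|C_j|\le(d_j+1)(k+1)\le4kd_j$. The sets of this second kind therefore contain at most $4kN=O(n/k)$ points together, and sorting them takes $O((n/k)\log n)=O(n)$ time.
\end{proof}

\begin{algorithm}[H]
\caption{Computing the upper hull under the promise}\label{alg:main}
\begin{algorithmic}[1]
\Require Sequence $P$ of $n$ points that fulfils the promise
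\Ensure $\UH(P)$
\State Cut $P$ into blocks of $k^2$ consecutive points and compute the upper hull of each.
\State Mark every $k$th edge of each block hull, and sort the marked slopes.
\State Find $v_0$ and $v_r$ by a pass over $P$, and the remaining $v_j$ by \Cref{lem:search}.
\State Compute the sorted lists $C_1,\ldots,C_r$ by \Cref{lem:sort}.
\State Run Graham's scan on the concatenation $v_0,C_1,\ldots,C_r$ and return the result.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every sequence $P$ of $n$ points that fulfils the promise, \Cref{alg:main} deterministically computes $\UH(P)$ in $O(n\log\log n)$ time. All lines but the first take $O(n)$ time.
\end{theorem}
\begin{proof}
The sets $C_j$ occupy disjoint $x$-ranges from left to right, so the list in Line~5 is sorted and has no repetitions. It is a subset of $P$ that contains all vertices of $\UH(P)$, by \Cref{lem:candidates}. Its upper hull is therefore $\UH(P)$.

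Line~1 takes $O(n\log k)=O(n\log\log n)$ time. Line~2 sorts at most $n/k$ slopes, in $O(n)$ time. Since $r+N\log r=O(n/k)$, Line~3 takes $O(n+(n/k)\log k)=O(n)$ time. Line~4 is linear by \Cref{lem:sort}, and Line~5 is linear because its input is sorted.
\end{proof}

\subparagraph*{Remarks.}
The only superlinear step is sorting the blocks by $x$-coordinate. On a word RAM with $w$-bit integer coordinates and $w\ge\log n$, this step is linear too. Indeed, P\v{a}tra\c{s}cu and Thorup~\cite{PT14} deterministically maintain a set of $w^{O(1)}$ integers of $w$ bits with constant-time insertion and selection by rank, and a block has $O(w^2)$ points. Slopes can be compared with $O(1)$ word operations, so \Cref{alg:main} runs in $O(n)$ time in that model. We do not know whether linear time is possible for real coordinates.

Aghamolaei et al.\ extend their results to output-sensitive bounds and to Pareto fronts. \Cref{app:extensions} does the same for \Cref{thm:main}.

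\appendix

\section{Output-Sensitive Bounds and Pareto Fronts}\label{app:extensions}

The proof of \Cref{thm:main} does not depend on this appendix. Here $h$ is the output size, and $\log\log h$ is read as $1$ for $h\le4$. The two corollaries improve the expected bound of $n\cdot2^{O(\sqrt{\log\log h})}$ in~\cite{Promise26}. We use that the upper hull~\cite{KS86} and the Pareto front~\cite{KS85} of $m$ arbitrary planar points can be computed deterministically in $O(m\log h)$ time.

\begin{corollary}\label{cor:output}
If $P$ fulfils the promise, then $\UH(P)$ can be computed deterministically in $O(n\log\log h)$ time.
\end{corollary}
\begin{proof}
Let $H$ be a power of two with $16\le H\le n$. We run \Cref{alg:main} with $k=\log H$ and three changes.
\begin{itemize}
\item In Line~2 we keep only the distinct $H$-quantiles of the multiset of marked slopes. Recursive median selection~\cite{BFPRT73} finds them, in order, in $O(H+(n/k)\log H)=O(n)$ time. Now $r\le H+1$, and at most $n/(kH)$ marked edges have slopes in any one interval $(s_j,s_{j-1})$.
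\item In Line~4 we do not sort, and we skip every $j$ with $v_{j-1}=v_j$, for which $C_j$ is empty. Fewer than $h$ values of $j$ remain.
\item In Line~5 we use the algorithm of~\cite{KS86} in place of Graham's scan.
\end{itemize}
\Cref{lem:search,lem:candidates} hold for any block size and any decreasing list of slopes from $\infty$ to $-\infty$, so the output is correct for every $H$.

Suppose that $H\ge h^2$. Lines~1--3 take $O(n\log k)$ time. By the argument of \Cref{lem:arcs}, an arc $A_{ij}$ with $\mu$ marked edges of slope in $(s_j,s_{j-1})$ has at most $k\mu+k+1$ vertices. Line~4 reads at most $N+h$ arcs, and their total size is at most
\[
(N+h)(k+1)+h\cdot k\cdot\frac{n}{kH}=O(n/k),
\]
since $h\le\sqrt H$, $k^2=O(\sqrt H)$, and $H\le n$. Lines~4 and~5 thus take $O((n/k)\log H)=O(n)$ time. The whole run takes at most $cn\log\log H$ steps for some absolute constant~$c$.

As $h$ is unknown, we guess it in the manner of~\cite{Chan96}. For $t=1,2,\ldots$ we try the value $H$ with $\log\log H=2^t$, and abort after $cn2^t$ steps. If $H>n$, we instead run the unmodified \Cref{alg:main}, which then takes $O(n2^t)$ time. We finish at the latest in the first trial with $H\ge h^2$, for which $2^t=O(\log\log h)$. The costs of the trials form a geometric series with sum $O(n\log\log h)$.
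\end{proof}

The \emph{Pareto front} of $S$ lists, from left to right, the points of $S$ that have no point of $S$ both above them and to their right.

\begin{corollary}\label{cor:pareto}
If the points of the Pareto front of $P$ occur in $P$ in order of increasing $x$-coordinate, then the front can be computed deterministically in $O(n\log\log h)$ time.
\end{corollary}
\begin{proof}
On a front $(u_0,\ldots,u_m)$, let $y(u_t)$ play the role of the slope of the edge $u_{t-1}u_t$. These values are strictly decreasing. For a parameter $s$, rank the points with $y(p)>s$ above all other points. Among the former prefer larger $x$, and among the latter prefer larger $y$. Then $\ext(S,s)$ is the last point of the front of $S$ with $y(p)>s$, or $u_0$ if there is no such point. So \Cref{lem:extreme} holds for fronts, and $v_0$ is now the highest point of $P$.

In place of Graham's scan, traverse the sorted points from right to left and keep those that are higher than all points seen so far. In place of~\cite{KS86}, use~\cite{KS85}. A subset of $P$ that contains the front of $P$ has the same front. The proofs of \Cref{thm:main} and \Cref{cor:output} use no other geometric facts, so they apply unchanged.
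\end{proof}

\end{document}
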